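\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{A Short Proof of the Sharp Selection Boundary\\ for a Sparse Submatrix in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown $n\times m$ submatrix of an $N\times M$ matrix of independent Gaussian observations has means at least $a>0$, and all other means vanish. Butucea, Ingster and Suslina found, with its exact constant, the value $a^*$ above which the scan selector recovers this submatrix and below which every selector fails.

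We give a short, self-contained proof of their theorem under the same hypotheses. Earlier proofs treat competitors with small and with large overlap by different arguments. Here one estimate covers all of them. A competitor is reached from the true submatrix in four steps with independent increments, and at each step we apply Jensen's inequality and bound a maximum by a sum. The argument also gives an explicit non-asymptotic bound on the risk.
\end{abstract}

\noindent{\bf Keywords:} exact recovery, fractional moments, minimax risk, scan statistic, sparse submatrix, variable selection.

\section{Introduction}

Consider the observations
\begin{equation}\label{mod}
Y_{ij}=s_{ij}+\xi_{ij},\qquad 1\le i\le N,\quad 1\le j\le M,
\end{equation}
with independent standard Gaussian errors $\xi_{ij}$. Let $\CC_{nm}$ be the family of products $A\times B$, where $A$ is a set of $n$ rows and $B$ is a set of $m$ columns. For $a>0$, the class $\CS_{nm,a}$ consists of the matrices $S=(s_{ij})$ for which there is $C_0=A_0\times B_0\in\CC_{nm}$ with
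\[
s_{ij}\ge a\ \text{ on } C_0,\qquad s_{ij}=0\ \text{ outside } C_0 .
\]
We write $P_S$ for the law of the data. For a set $T$ of entries, $Y(T)$ and $\xi(T)$ denote the sums of the $Y_{ij}$ and of the $\xi_{ij}$ over $T$.

The aim is to find $C_0$. A selector is a measurable map $\hat C$ from the data to $\CC_{nm}$. Its maximal risk and the minimax risk are
\[
R_{nm,a}(\hat C)=\sup_{S\in\CS_{nm,a}}P_S(\hat C\ne C_0),\qquad
R_{nm,a}=\inf_{\hat C}R_{nm,a}(\hat C).
\]
The scan selector, which does not use the value of $a$, is
\begin{equation}\label{scan}
\hat C^\star=\arg\max_{C\in\CC_{nm}}Y(C).
\end{equation}

\medskip
Detection of the submatrix was studied by Butucea and Ingster \cite{BI}, and selection, up to constant factors, by Kolar {\it et al.}\ \cite{KBRS}. The sharp selection boundary is due to Butucea, Ingster and Suslina \cite{BIS}. Most of their proof concerns the risk of $\hat C^\star$. They sort the competitors $C\ne C_0$ according to whether $|C\cap C_0|$ is below or above $(1-\delta)nm$. In each regime they decompose the noise into three terms, which are estimated separately, with further subcases.

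Hajek, Wu and Xu \cite{HWX1} obtained sharp conditions for a symmetric model with more general distributions, by techniques they describe as similar. They also showed how a voting procedure on withheld data turns approximate recovery into exact recovery. In \cite{HWX2} they carry this over to rectangular submatrices, where the approximate recovery step relies on the calculations of \cite{BIS}. Liu and Arias-Castro \cite{LAC} allow $n$ and $m$ to be unknown, with a larger constant, and again dispose of small overlaps first. To our knowledge, the proof below is the first that reaches the sharp constant without such a division into two regimes or two stages.

\medskip
The tools are classical. Bounding a maximum through a fractional moment of a sum is Gallager's method \cite{Gal}. Polyanskiy \cite{Pol} applies it twice, to wrongly included and to missed messages. Nested bounds with increasing parameters are familiar from Derrida's generalized random energy model \cite{Der}, and Bolthausen and Kistler \cite{BK} bound a non-hierarchical model by choosing an order in which to reveal its coordinates. What we add is the order that suits the present problem (remove rows, remove columns, add columns, add rows), together with an inequality which produces all three terms of $a^*$ at once. In the lower bounds, the reduction to the scan selector and the exchange of one row are taken from \cite{BIS}, and the remaining case uses the idea of Arimoto's strong converse \cite{Ari}. No result of these papers is assumed.

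\medskip
Section~\ref{mres} states the results. The upper bounds are proved in Section~\ref{upb} and the lower bounds in Section~\ref{lowb}.

\section{Main Results}\label{mres}

The asymptotic setting is
\begin{equation}\label{lim}
n\to\infty,\qquad m\to\infty,\qquad p=n/N\to0,\qquad q=m/M\to0 .
\end{equation}
Put $\CX=n\log(1/p)$ and $\CY=m\log(1/q)$. The critical value is $a^*=\max\{a_1,a_2,a_3\}$, where
\[
a_1=\frac{\sqrt{2\log n}+\sqrt{2\log(N-n)}}{\sqrt m},\quad
a_2=\frac{\sqrt{2\log m}+\sqrt{2\log(M-m)}}{\sqrt n},\quad
a_3=\sqrt{\frac{2(\CX+\CY)}{nm}} .
\]
The ratio $a/a^*$ is the quantity $B_{n,m,N,M}$ of \cite{BIS}. The two asymptotic statements below are Theorems 2.1 and 2.2 of that paper.

\begin{theorem}\label{ub}{\bf Upper bounds.}
If \eqref{lim} holds and $\liminf a/a^*>1$, then $R_{nm,a}(\hat C^\star)\to0$.

More precisely, for any dimensions with $\max(p,q)\le1/e$, set
\begin{equation}\label{defb}
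\varepsilon=\frac1{\log(1/\max(p,q))},\qquad b=a^*\sqrt{1+5\sqrt\varepsilon}.
\end{equation}
Then, for every $a>b$,
\begin{equation}\label{risk}
R_{nm,a}(\hat C^\star)\le\frac1{(1-\rho)^2}-1,\qquad\text{where }\
\rho=\exp\Big(-\frac{(a-b)^2\min(n,m)}8\Big).
\end{equation}
\end{theorem}
{\bf Proof.} See Section~\ref{upb}.

\begin{theorem}\label{lb}{\bf Lower bounds.}
If \eqref{lim} holds and $\limsup a/a^*<1$, then $R_{nm,a}\to1$.
\end{theorem}
{\bf Proof.} See Section~\ref{lowb}.

\medskip
The three terms of $a^*$ can be read off from the overlap. If a competitor $C$ misses $r$ rows and $c$ columns of $C_0$, then the number of entries of $C_0\setminus C$ is
\begin{equation}\label{D}
D=r(m-c)+c(n-r)+rc .
\end{equation}
The three summands count the entries lost through their row only, through their column only, and through both. In the proof they receive the weights $a_1^2$, $a_2^2$ and $a_3^2$ respectively; see \eqref{three}.

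\section{Upper bounds}\label{upb}

For a random variable $W$ and $t>0$, let
\[
\psi_t(W)=\frac1t\log E\,e^{tW}.
\]
The following lemma is our only tool for bounding a maximum from above.

\begin{lemma}\label{step}
Let $j$ range over a set of cardinality $e^h$. For each $j$, let $X_j\sim\mathcal N(0,v)$, $v\ge0$, be independent of $W_j$. Then, for $0<t\le t'$,
\[
\psi_t\Big(\max_j\,(X_j+W_j)\Big)\le\frac h{t'}+\frac{t'v}2+\max_j\psi_{t'}(W_j).
\]
\end{lemma}
{\bf Proof.} Jensen's inequality gives $\psi_t\le\psi_{t'}$, and
\[
E\,e^{t'\max_j(X_j+W_j)}\le\sum_jE\,e^{t'X_j}\,E\,e^{t'W_j}\le e^{h+t'^2v/2}\max_jE\,e^{t'W_j}.
\]
Take logarithms and divide by $t'$. \qed

\medskip
Nothing is required of the joint law for different values of $j$.

\medskip\noindent
{\bf Proof of Theorem \ref{ub}.} Assume $\max(p,q)\le1/e$ and $a>b$, and fix $S\in\CS_{nm,a}$. For $0\le r\le n$ and $0\le c\le m$, let $\CC(r,c)$ be the set of $A\times B\in\CC_{nm}$ with $|A_0\setminus A|=r$ and $|B_0\setminus B|=c$. With $D$ as in \eqref{D}, note that
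\[
D=rm+(n-r)c\ge\max(rm,cn).
\]
Every $C\in\CC(r,c)$ satisfies $Y(C)-Y(C_0)\le\xi(C)-\xi(C_0)-aD$. We shall prove that, for all $r$ and $c$,
\begin{equation}\label{key}
P\Big(\max_{C\in\CC(r,c)}\xi(C)-\xi(C_0)\ge aD\Big)\le e^{-(a-b)^2D/4}.
\end{equation}
The theorem follows from this. Indeed, $D\ge(r+c)\min(n,m)/2$, so the right-hand side is at most $\rho^{r+c}$, and summing over $(r,c)\ne(0,0)$ gives \eqref{risk}. Under \eqref{lim} we have $b/a^*\to1$ and
\[
(a^*)^2\min(n,m)\ge2\log\min(N-n,M-m)\to\infty ,
\]
so $\liminf a/a^*>1$ implies that $a>b$ eventually and that $\rho\to0$.

\subsection{Counting rows and columns}

Fix $r$ and $c$, and define
\[
h_1=\log\binom nr,\qquad h_2=\log\binom mc,\qquad h_3=\log\binom{M-m}c,\qquad h_4=\log\binom{N-n}r,
\]
\[
F=\big(\sqrt{h_1}+\sqrt{h_4}\big)^2,\qquad G=\big(\sqrt{h_2}+\sqrt{h_3}\big)^2 .
\]

\begin{lemma}\label{count}
We have $2(F+G)\le b^2D$.
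\end{lemma}
{\bf Proof.} Let $x=r/n$, $y=c/m$ and $\delta=5\sqrt\varepsilon$. We bound $F$ in two ways. First, $h_1\le r\log n$ and $h_4\le r\log(N-n)$, so
\begin{equation}\label{F1}
F\le a_1^2\,rm/2 .
\end{equation}
Second, $\binom nr\le e^n$ and $\binom{N-n}r\le p^{-r}n^r/r!\le p^{-r}e^n$. Since $n\le\varepsilon\CX$, this gives $h_1\le\varepsilon\CX$ and $h_4\le(x+\varepsilon)\CX$. As $x\le1$ and $\varepsilon\le1$,
\begin{equation}\label{F2}
F\le\big(x+2\varepsilon+2\sqrt{2\varepsilon}\big)\CX\le(x+\delta)\CX .
\end{equation}
Average \eqref{F1} and \eqref{F2} with weights $1-y$ and $y$, and treat $G$ symmetrically:
\[
2F\le a_1^2\,r(m-c)+2(xy+\delta y)\CX,\qquad
2G\le a_2^2\,c(n-r)+2(xy+\delta x)\CY .
\]
Now add, using $\max(x,y)\le D/(nm)$ and $2(\CX+\CY)=a_3^2nm$:
\begin{equation}\label{three}
2(F+G)\le a_1^2\,r(m-c)+a_2^2\,c(n-r)+a_3^2\,rc+\delta a_3^2D .
\end{equation}
By \eqref{D}, the right-hand side is at most $(1+\delta)(a^*)^2D=b^2D$. \qed

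\subsection{Four successive maxima}

We now prove \eqref{key}. Since $n\le N-n$ and $m\le M-m$, we have $h_1\le h_4$ and $h_2\le h_3$. Hence there are $\lambda,\mu\in[0,1/2]$ such that
\[
h_1=\lambda^2F,\qquad h_2=\mu^2G,\qquad h_3=(1-\mu)^2G,\qquad h_4=(1-\lambda)^2F .
\]
Inequality \eqref{key} is unchanged by transposition, so we may assume $\lambda\le\mu$. Put $\tau=(a-b)/2$.

A competitor $A\times B\in\CC(r,c)$ is obtained from $C_0$ by the four choices $U_1,\dots,U_4$ in the table below, where $|U_1|=|U_4|=r$ and $|U_2|=|U_3|=c$. We write $I=A_0\setminus U_1$, so that $A=I\cup U_4$ and $B=(B_0\setminus U_2)\cup U_3$.
\[
\begin{array}{c|l|r|c|l}
i&\text{choice}&\text{increment }X_i&\text{variance }v_i&\text{parameter }t_i\\ \hline
1&\text{remove rows }U_1\subset A_0&-\xi(U_1\times B_0)&rm&\tau+b\lambda\\
2&\text{remove columns }U_2\subset B_0&-\xi(I\times U_2)&(n-r)c&\tau+b\mu\\
3&\text{add columns }U_3\subset B_0^c&\xi(I\times U_3)&(n-r)c&\tau+b(1-\mu)\\
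4&\text{add rows }U_4\subset A_0^c&\xi(U_4\times B)&rm&\tau+b(1-\lambda)
\end{array}
\]
There are $e^{h_i}$ choices of $U_i$, the increment $X_i$ involves only the choices $U_1,\dots,U_i$, and $\xi(A\times B)-\xi(C_0)=X_1+X_2+X_3+X_4$. Thus, if we set
\[
W_4=0,\qquad W_{i-1}=\max_{U_i}\,(X_i+W_i)\quad(i=4,3,2,1),
\]
then $W_0=\max_{C\in\CC(r,c)}\xi(C)-\xi(C_0)$.

Once $U_1$ is fixed, and whatever the later choices are, $X_1,X_2,X_3,X_4$ use only the entries of the respective disjoint sets
\[
U_1\times B_0,\qquad I\times B_0,\qquad I\times B_0^c,\qquad A_0^c\times\{1,\dots,M\}.
\]
Therefore, for fixed $U_1,\dots,U_i$, the variables $X_i$ and $W_i$ are independent. Moreover $0<\tau\le t_1\le t_2\le t_3\le t_4$. Four applications of Lemma~\ref{step} yield
\[
\psi_\tau(W_0)\le\sum_{i=1}^4\frac{h_i}{t_i}+\sum_{i=1}^4\frac{t_iv_i}2 .
\]
By the choice of the $t_i$ and by Lemma~\ref{count}, the first sum is at most
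\[
\frac{\lambda F+\mu G+(1-\mu)G+(1-\lambda)F}b=\frac{F+G}b\le\frac{bD}2 .
\]
The second sum equals $aD/2$, because $t_1+t_4=t_2+t_3=a$ and $rm+(n-r)c=D$. Markov's inequality now gives
\[
P(W_0\ge aD)\le\exp\big(\tau(\psi_\tau(W_0)-aD)\big)\le\exp\big(-\tau(a-b)D/2\big)=e^{-(a-b)^2D/4}.
\]
This is \eqref{key}, and Theorem~\ref{ub} is proved. \qed

\begin{remark}
The proof uses only the independence of the errors and the bound $Ee^{t\xi_{ij}}\le e^{t^2/2}$ for real $t$. So Theorem~\ref{ub} holds, with the same constants, for all such sub-Gaussian errors, however ties in \eqref{scan} are broken.
\end{remark}

\section{Lower bounds}\label{lowb}

For $C\in\CC_{nm}$, let $P_C$ be the law of the data when the means equal $a$ on $C$ and $0$ elsewhere. Its density with respect to the law of pure noise is $\Lambda_C=\exp(aY(C)-a^2nm/2)$. Let $E_\emptyset$ denote expectation under pure noise, and let $L=\binom Nn\binom Mm$. For any selector $\hat C$,
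\begin{equation}\label{bayes}
1-R_{nm,a}(\hat C)\le\frac1L\sum_{C\in\CC_{nm}}P_C(\hat C=C)
=\frac1L\,E_\emptyset\Lambda_{\hat C}\le\frac1L\,E_\emptyset\max_C\Lambda_C=:\pi .
\end{equation}
The last inequality is an equality for $\hat C^\star$. Ties have probability zero, so symmetry under permutations of rows and columns gives $\pi=P_{C_0}(\hat C^\star=C_0)$ for every $C_0\in\CC_{nm}$.

\medskip\noindent
{\bf Proof of Theorem \ref{lb}.} There is a fixed $\theta\in(0,1)$ such that, eventually, $a\le\theta a_k$ for some $k\in\{1,2,3\}$, which may vary along the sequence. For each $k$ we give a bound on $\pi$ that tends to $0$ under \eqref{lim}. The largest of these three bounds then applies throughout, and \eqref{bayes} gives $R_{nm,a}\to1$.

\subsection{Severe sparsity}

Suppose $a\le\theta a_3$. Define $t>0$ by $\log L=t^2nm/2$. Since $\binom Nn\ge p^{-n}$ and $\binom Mm\ge q^{-m}$, we have $\log L\ge\CX+\CY$, that is, $t\ge a_3>a$. Lemma~\ref{step} with $W_j=0$ gives
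\[
\psi_a\Big(\max_C\xi(C)\Big)\le\frac{\log L}t+\frac{t\,nm}2=t\,nm .
\]
Hence, by the definition of $\pi$,
\[
\log\pi\le-\log L-\frac{a^2nm}2+a\,t\,nm=-\frac{(t-a)^2nm}2\le-(1-\theta)^2(\CX+\CY)\to-\infty .
\]

\subsection{Moderate sparsity}

Suppose $a\le\theta a_1$; the case $a\le\theta a_2$ follows by transposition. The variables $\eta_i=\xi(\{i\}\times B_0)/\sqrt m$, $1\le i\le N$, are independent and standard Gaussian. Assume that there are rows $i\in A_0$ and $i'\notin A_0$ with
\[
-\eta_i>\theta\sqrt{2\log n},\qquad \eta_{i'}>\theta\sqrt{2\log(N-n)} .
\]
Then $\eta_{i'}-\eta_i>a\sqrt m$. Under $P_{C_0}$, replacing row $i$ of $C_0$ by row $i'$ therefore increases the sum of the observations, and $\hat C^\star\ne C_0$. It follows that
\[
\pi\le g(n)+g(N-n),\qquad\text{where }\ g(\ell)=\big(1-P(\eta_1>\theta\sqrt{2\log\ell}\,)\big)^{\ell}.
\]
If $\varphi$ is the standard Gaussian density, then $P(\eta_1>u)\ge\varphi(u+1)$ for $u\ge0$. So, as $\ell\to\infty$,
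\[
g(\ell)\le\exp\big(-\ell\,\varphi(1+\theta\sqrt{2\log\ell}\,)\big)=\exp\big(-\ell^{\,1-\theta^2+o(1)}\big)\to0 .
\]
Both $n$ and $N-n$ tend to infinity, and Theorem~\ref{lb} follows. \qed

\end{document}
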